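\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\sT}{\mathcal T}
\newcommand{\sL}{\mathcal L}
\newcommand{\sP}{\mathcal P}
\newcommand{\sR}{\mathcal R}
\newcommand{\lt}{{\triangleleft}}
\newcommand{\rt}{{\triangleright}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Natural and arctic matrix interpretations cannot prove the $3x+1$ Conjecture in binary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yolcu, Aaronson and Heule gave a string rewriting system with eleven rules whose termination is equivalent to the $3x+1$ Conjecture. They left open whether natural or arctic matrix interpretations can prove that it terminates. We show that no such interpretation, of any dimension, can remove even one rule. Moreover, no sequence of such interpretations proves termination of any system that simulates the $3x+1$ map on binary strings. Both results follow from a rigidity theorem. Suppose that $V(n)\ge0$ is computed from the binary digits of $n$ by a weighted automaton over $(\ZZ,+,\times)$ or $(\ZZ\cup\{-\infty\},\max,+)$, and never increases under the $3x+1$ map. Then the map leaves $V$ unchanged at almost all integers prime to $3$.
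\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be the map of the positive integers $\NN^+$ defined by
\[
T(n)=\begin{cases}(3n+1)/2&\text{for odd }n,\\ n/2&\text{for even }n.\end{cases}
\]
The \emph{$3x+1$ Conjecture} says that every orbit of $T$ contains $1$. Yolcu, Aaronson and Heule \cite{YAH} proved it equivalent to termination of the following string rewriting system $\sT$:
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
\mathsf f\rt\to\rt&\mathsf{f0}\to\mathsf{0f}&\mathsf{t0}\to\mathsf{1t}&\lt\mathsf0\to\lt\mathsf t\\
\mathsf t\rt\to\mathsf2\rt&\mathsf{f1}\to\mathsf{0t}&\mathsf{t1}\to\mathsf{2f}&\lt\mathsf1\to\lt\mathsf{ff}\\
&\mathsf{f2}\to\mathsf{1f}&\mathsf{t2}\to\mathsf{2t}&\lt\mathsf2\to\lt\mathsf{ft}.
\end{array}
\]
Here $\mathsf f,\mathsf t$ are the binary digits zero and one, $\mathsf0,\mathsf1,\mathsf2$ are ternary digits, $\lt$ is a leading one, and $\rt$ is an end marker. The first two rules apply $T$. The others convert the result back to binary.

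They attacked $\sT$ with \emph{matrix interpretations}, a standard method of automated termination proving \cite{HW,EWZ,KW}. An interpretation assigns to each letter an affine map of $S^d$. The semiring $S$ is $(\NN,+,\times)$ for a \emph{natural} interpretation, where $\NN=\{0,1,\dots\}$, and $(\ZZ\cup\{-\infty\},\max,+)$ for an \emph{arctic} one. The maps must preserve a nonempty domain of vectors whose first coordinates lie in $\NN$. Strings act by composition. The \emph{value} of a string is the first coordinate of the image of a fixed vector of the domain.

A rule is \emph{weakly oriented} if the map of its left side dominates that of its right side, coordinatewise on the domain. Such a rule never raises the value. One looks for an interpretation that weakly orients all the rules and under which some rules always lower the value. Those rules are removed, and the process is repeated, possibly after reversing all strings.

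In this way \cite{YAH} proves termination of each subsystem of $\sT$ with ten rules. Whether the method can succeed for $\sT$ itself is left open there. Interpretations can be found by SAT solving, so a positive answer would reduce the $3x+1$ Conjecture to a finite search. We show that the answer is negative.

\subsection{Main results}
We identify a word $w\in\{0,1\}^*$ with the integer whose binary expansion is $1w$. Thus the integers of \emph{length} $L$ are those in $[2^L,2^{L+1})$. An integer \emph{contains} a word $z$ if $z$ is a factor (a contiguous subword) of its word. Put
\[
U=\{n\in\NN^+:3\nmid n\},\qquad U_z=\{n\in U: n\text{ contains }z\}.
\]
Then $T(U)\subset U$, and $U\smallsetminus U_z$ has density zero.

Consider functions of the form
\begin{equation}\label{rep}
V(w)=\lambda\,\mu(w)\,\gamma,
\end{equation}
where $\mu$ is a morphism from $\{0,1\}^*$ to $d\times d$ matrices, $\lambda$ is a row and $\gamma$ is a column. We call $V$ \emph{regular} if this holds with integer entries of arbitrary sign. These are the $2$-regular sequences of Allouche and Shallit \cite[Chap.~16]{AS}. We call $V$ \emph{arctic} if it holds over the arctic semiring.

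\begin{theorem}\label{main}
Let $V:\NN^+\to\NN$ be regular or arctic. Suppose that, for some word $z$,
\[
V(T(n))\le V(n)\qquad\text{for all }n\in U_z.
\]
Then there is a word $z'$ such that $V$ is bounded on $U_{z'}$ and
\[
V(T(n))=V(n)\qquad\text{for all }n\in U_{z'}.
\]
\end{theorem}

Both restrictions on $n$ in the conclusion are needed. The indicator function of the multiples of $3$ never increases under $T$, and neither does that of the integers other than powers of $2$.

The hypothesis and conclusion have the same shape, so the theorem can be iterated.

\begin{theorem}\label{lex}
Let $\mathbf V=(V_1,\dots,V_k)$, where each $V_i:\NN^+\to\NN$ is regular or arctic. If $\mathbf V(T(n))\le\mathbf V(n)$ lexicographically for all large $n$, then there is a word $z$ with $\mathbf V(T(n))=\mathbf V(n)$ for all $n\in U_z$.
\end{theorem}

Next we answer the question about $\sT$.

\begin{theorem}\label{yah}
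Suppose that a natural or arctic interpretation weakly orients every rule of $\sT$. Then each of the eleven rules has an application, to a string $\lt v\rt$ with $v\in\{\mathsf f,\mathsf t,\mathsf0,\mathsf1,\mathsf2\}^*$, that leaves the value unchanged. The same holds with all strings reversed. Hence no rule can be removed.
\end{theorem}

This includes the top termination variants used in \cite{YAH}, in which a rule involving an end marker need only lower the value when applied at the end of the string.

Finally, redesigning the rules does not help. A rewriting system $\sR$ \emph{simulates $T$ in binary} if there are strings $p,q$ and a morphism $\psi$ such that, with $\operatorname{enc}(w)=p\,\psi(w)\,q$, the string $\operatorname{enc}(n)$ rewrites to $\operatorname{enc}(T(n))$ in one or more steps for all large $n$. A \emph{matrix proof} for $\sR$ is a chain $\sR=\sR_1\supset\dots\supset\sR_{k+1}=\emptyset$ together with a natural or arctic interpretation for each $i\le k$, applied to strings or to their reversals. The $i$th interpretation must weakly orient $\sR_i$. Its value must drop whenever a rule of $\sR_i\smallsetminus\sR_{i+1}$ is applied to a string derivable from some $\operatorname{enc}(n)$.

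\begin{theorem}\label{any}
No rewriting system that simulates $T$ in binary has a matrix proof.
\end{theorem}

\subsection{Rational series and backward orbits}
The plan of the proof comes from Bell and Lagarias \cite{BL}, who determined when a finite union of backward orbits has a rational generating function. They first use the Skolem--Mahler--Lech theorem to turn rationality into periodicity to one fixed modulus. They then move residue classes along the branches of the map, and find that for $T$ only the trivial periodic patterns survive.

The functions \eqref{rep} are the coefficients of rational series in two noncommuting variables, and need not be periodic. We show that their averages over residue classes modulo powers of $3$ are nevertheless governed by one fixed modulus $3^{m_0}$. Backward iteration of $T$ is not. Every unit class modulo $3^{m_0}$ has subclasses whose members have much smaller ancestors, and this prevents $V$ from growing on typical integers. To control atypical integers, we construct ancestors for them with equidistributed digits.

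The closest earlier result is in \cite{YAH}. It excludes natural interpretations for Zantema's \emph{unary} system, using Berstel's theorem on rational series in one variable. That obstruction motivated the design of $\sT$. In a different direction, Dhiman and Pandey \cite{DP} study the non-definability in B\"uchi arithmetic of the reachability relation for generalized Collatz maps. We know of no earlier result excluding interpretations of all dimensions for $\sT$.

\subsection{Contents of paper}
Section \ref{prelim} collects known facts. Section \ref{series} studies rational series on residue classes and on normal words. Section \ref{back} constructs ancestors. Theorem \ref{main} is proved in Section \ref{rigid}, and Theorems \ref{lex}--\ref{any} in Section \ref{interp}. The last section describes the limits of the results.

\section{Preliminary Facts}\label{prelim}

The letter $K$ denotes constants that may change from line to line. We write $|w|$ for the length of $w$, and $(w)_2$ for its value as a binary numeral without the added leading one.

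\subsection{Finite monoids and rational series}
A set of words is \emph{automatic} if it is a union of fibres of a morphism $\varphi$ from $\{0,1\}^*$ onto a finite monoid $M$. A function is automatic if it has finitely many values and automatic level sets. If $W$ is automatic then so is $W\circ T$, since automatic sequences are closed under passing to arithmetic progressions and under interleaving \cite[Sect.~6.8]{AS}.

A finite monoid $M$ has a least two-sided ideal $I$. For $a\in I$, the sets $aM$ and $Ma$ are minimal right and left ideals. We use three consequences.
\begin{enumerate}
\item[(M1)] For $a\in I$ there is $\iota\in I$ with $\iota a=a$, because $Ia=Ma$.
\item[(M2)] For $a\in I$ and $p\in M$, left multiplication by $p$ is injective on $aM$, because $a\in Mpa$.
\item[(M3)] Let $\omega_1,\omega_2,\dots$ be independent fair bits. The Markov chain $p_L=\varphi(\omega_1\cdots\omega_L)$ almost surely enters $I$. Each $aM$ with $a\in I$ is a closed irreducible class, entered with positive probability.
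\end{enumerate}

A regular function remains regular when it is set equal to $0$ outside an automatic set. The same holds for arctic functions, with $-\infty$ in place of $0$.

A regular function has a \emph{minimal} representation over $\QQ$, in which both the rows $\lambda\mu(w)$ and the columns $\mu(w)\gamma$ span $\QQ^d$; see \cite{BR}. It is a subquotient of the given representation, so the eigenvalues of its matrices are algebraic integers. By the spanning property, there is a finite set of words $\mathcal Q$ such that
\begin{equation}\label{minimal}
\|\mu(w)\|\le K\max_{p,q\in\mathcal Q}|V(pwq)|\qquad\text{for all }w.
\end{equation}

\subsection{Berger--Wang and McNaughton--Zalcstein theorems}
The \emph{joint spectral radius} of a complex matrix morphism $\mu$ is $\rho=\lim_L\max_{|w|=L}\|\mu(w)\|^{1/L}$. We always use operator norms.

\begin{theorem}[\cite{BW}; see also {\cite[Chap.~2]{Jun}}]\label{bw}
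The number $\rho$ is the supremum, over nonempty words $x$, of the $|x|$th root of the spectral radius of $\mu(x)$. If $\rho\le1$, then in a suitable basis $\mu$ is block triangular and its diagonal blocks are bounded on $\{0,1\}^*$.
\end{theorem}

In particular, if $\rho>0$ then
\begin{equation}\label{upper}
\|\mu(w)\|\le K(|w|+1)^d\rho^{|w|}.
\end{equation}

\begin{theorem}[\cite{MZ}]\label{mz}
A finitely generated semigroup of matrices over a field is finite if each of its elements has only finitely many distinct powers.
\end{theorem}

\subsection{Sch\"utzenberger's theorem}
A \emph{pumping family} is a sequence of words
\[
w_t=u_0x_1^tu_1\cdots x_k^tu_k,\qquad k\ge1,\quad x_1,\dots,x_k\text{ nonempty}.
\]
The following result goes back to Sch\"utzenberger \cite{Sch}; see also \cite[Chap.~9]{BR} and \cite{CDL}. We prove the form that we need.

\begin{theorem}\label{sch}
Let $V\neq0$ be regular, with a minimal representation of joint spectral radius at most $1$. There are $D\ge0$ and a basis in which $\mu$ is block upper triangular with $D+1$ diagonal blocks, each having finite image. If $D\ge1$, they can be chosen so that some pumping family satisfies $V(w_t)\sim\kappa t^D$ with $\kappa\ne0$.
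\end{theorem}

\begin{proof}
Let $E$ be the space of rows. Put $E_{-1}=0$, and let $E_i/E_{i-1}$ be the subspace of vectors with finite orbit in $E/E_{i-1}$. Suppose $E/E_{i-1}\neq0$, and take a minimal nonzero invariant subspace of it. The algebra generated by $\mu$ on this subspace is simple, so its trace form is nondegenerate. The traces of the $\mu(w)$ there are integers of modulus at most $d$. Hence $\mu$ has finite image there, and $E_i\ne E_{i-1}$. Let $D$ be least with $E_D=E$. A basis adapted to the $E_i$ gives the triangular form.

Let $1\le i\le D$ and $v\in E_i\smallsetminus E_{i-1}$. The orbit of $v$ modulo $E_{i-2}$ is infinite. By Theorem \ref{mz}, some $\mu(x)$ has infinitely many distinct powers on the span of this orbit. Replacing $x$ by a power, we may assume that the diagonal blocks of $\mu(x)$ are idempotent. For some word $u$, the vectors $v\mu(ux^t)$ take infinitely many values modulo $E_{i-2}$. Therefore
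\[
v\,\mu(ux^d)(\mu(x)-1)\in E_{i-1}\smallsetminus E_{i-2}.
\]
Start with $v=\lambda$, which is not in $E_{D-1}$, and do this $D$ times. The final vector is nonzero, so it pairs nontrivially with some $\mu(u_D)\gamma$.

We obtain a function $V(u_0x_1^{t_1}u_1\cdots x_D^{t_D}u_D)$ whose mixed difference in $t_1,\dots,t_D$ is nonzero at $(d,\dots,d)$. For $t_i\ge d$ it is a polynomial, since the eigenvalues of $\mu(x_i)$ are $0$ or $1$. Its degree is at least $D$, and is at most $D$ by the triangular form. Choose positive integers $c_i$ at which its leading form does not vanish, and replace $x_i$ by $x_i^{c_i}$.
\end{proof}

\subsection{Digits of periodic fractions}
The next lemma is classical; compare Korobov \cite{Kor}.

\begin{lemma}\label{digits}
Let $\gcd(q,6)=1$. In the periodic binary expansion of a fraction with reduced denominator $3^Rq$, each word of length $\ell$ has frequency $2^{-\ell}+O_q(3^{-R})$.
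\end{lemma}

\begin{proof}
Let $g$ be the order of $2$ modulo $3q$, and let $3^s$ exactly divide $2^g-1$. We may assume $R>s$. The powers of $2^g$ run through all residues modulo $3^Rq$ that are $1$ modulo $3^sq$. So the orbit of the fraction under doubling modulo $1$ is invariant under translation by $3^{s-R}$. The proportion of the orbit in an interval of length $2^{-\ell}$ is therefore within $3^{s-R}$ of $2^{-\ell}$.
\end{proof}

\section{Rational Series on Residue Classes and Normal Words}\label{series}

\subsection{The fixed modulus property}
The following lemma takes the place of the Skolem--Mahler--Lech theorem. Its proof uses a product formula of the kind introduced by Gelfond \cite{Gel}. For a complex matrix morphism $\nu$, put
\[
A_L(y,m)=\frac{3^m}{2^L}\sum_{\substack{|w|=L\\ 2^L+(w)_2\equiv y\ (\mathrm{mod}\ 3^m)}}\nu(w).
\]

\begin{lemma}\label{modulus}
Suppose that $\nu$ has joint spectral radius at most $1$. There are $m_0\ge1$, $K$ and $0<\theta<1$ such that, for all $y$, all $m\ge m_0$ and all $L\ge4m$,
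\[
\|A_L(y,m)-A_L(y,m_0)\|\le K3^mL^d\,\theta^{L/m}.
\]
If $\nu$ is bounded, the factor $3^mL^d$ can be omitted.
\end{lemma}

\begin{proof}
Write $e(x)=e^{2\pi ix}$ and $\Pi_L(\xi)=2^{-L}\sum_{|w|=L}e((w)_2\xi)\nu(w)$. Then
\begin{equation}\label{product}
\Pi_{L+h}(\xi)=\Pi_L(2^h\xi)\,\Pi_h(\xi).
\end{equation}
Let $\Xi$ be the set of $\xi\in3^{-m}\ZZ/\ZZ$ with $3^{m_0}\xi\ne0$. Doubling permutes $\Xi$. By Fourier inversion, the difference to be estimated has norm at most $\sum_{\xi\in\Xi}\|\Pi_L(\xi)\|$.

First let $\nu$ be bounded. Choose a norm with $\|\nu(0)\|,\|\nu(1)\|\le1$, so that $\|\Pi_L(\xi)\|$ is nonincreasing in $L$. Set
\[
Z=\{\xi\in\RR/\ZZ:\|\Pi_L(\xi)\|=1\text{ for all }L\}.
\]
Finitely many distinct characters are asymptotically orthonormal on $[0,2^L)$. So Bessel's inequality, applied to each matrix entry, bounds the size of every finite subset of $Z$. Thus $Z$ is finite. It is closed under doubling by \eqref{product}, so $QZ\subset\{0\}$ for some integer $Q\ge1$. By compactness there are $h$ and $0<\theta_0<1$ such that $\|\Pi_h(\xi)\|\le\theta_0$ whenever $\operatorname{dist}(Q\xi,\ZZ)\ge1/4$.

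Choose $m_0\ge1$ with $3^{m_0}\nmid Q$. For $\xi\in\Xi$ we have $\operatorname{dist}(Q\xi,\ZZ)\ge3^{-m}$, and at most $2m$ doublings make this distance at least $1/4$. Hence
\begin{equation}\label{decay}
\|\Pi_L(\xi)\|\le\theta_0^{\lfloor L/(2m+h)\rfloor}\le K\theta^{L/m}\qquad(\xi\in\Xi,\ L\ge0).
\end{equation}
Since $2^{2m}\ge3^m$, the matrices $A_{2m}(y,m)$ are uniformly bounded. Parseval's identity then gives $\sum_{\xi\in\Xi}\|\Pi_{2m}(\xi)\|^2\le K$. Write
\[
\Pi_L(\xi)=\Pi_{L-4m}(2^{4m}\xi)\,\Pi_{2m}(2^{2m}\xi)\,\Pi_{2m}(\xi).
\]
Apply \eqref{decay} to the first factor and the Cauchy--Schwarz inequality to the other two. This proves the bounded case.

In general, use the triangular form of Theorem \ref{bw}, and take $m_0,\theta$ valid for all its diagonal blocks. Expand $\Pi_L(\xi)=\Pi_1(2^{L-1}\xi)\cdots\Pi_1(\xi)$ by blocks. There are $O(L^d)$ terms. Each has fewer than $d$ off-diagonal factors, and \eqref{decay} applies to the diagonal runs between them. Thus $\|\Pi_L(\xi)\|\le KL^d\theta^{L/m}$ on $\Xi$, and we sum over $\Xi$.
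\end{proof}

Call a set of integers \emph{thick} if every word is contained in one of its members.

\begin{prop}\label{thick}
Let $A\subset U$ be automatic and thick. There are integers $m_0\ge1$ and $j\ge0$, constants $\eta,\delta_0>0$, and a set $\sL\subset\NN$ of positive upper density with the following property. If $L\in\sL$, $m_0\le m\le\delta_0L$ and $2^jy\equiv-1\pmod{3^{m_0}}$, then the class $y$ modulo $3^m$ has at least $\eta2^L3^{-m}$ members of length $L$ in $A$.
\end{prop}

\begin{proof}
Let $\varphi$ recognize $A$. By thickness, $A\supset\varphi^{-1}(a)$ for some $a\in I$. By (M3) the probabilities of $p_L=a$ have a positive Ces\`aro limit. So for some $\eta>0$ they are at least $2\eta$ on a set of $L$ of positive upper density.

Let $\nu$ be the right regular representation of $M$, composed with $\varphi$. It is bounded, and its $(1,a)$ entry is the indicator of $\varphi^{-1}(a)$. Take $m_0$ from Lemma \ref{modulus}. For some $y_0$, the $(1,a)$ entry of $A_L(y_0,m_0)$ is at least $2\eta$ on a set $\sL$ of positive upper density. As $A\subset U$, we have $3\nmid y_0$. Since $2$ is a primitive root modulo every power of $3$, there is $j$ with $2^jy_0\equiv-1\pmod{3^{m_0}}$. Finally, take $\delta_0\le1/4$ so small that the error $K\theta^{1/\delta_0}$ in the lemma is at most $\eta$.
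\end{proof}

\subsection{Normal words}
A sequence of words is \emph{normal} if their lengths tend to infinity and, for each word $x$, the frequency of $x$ as a factor tends to $2^{-|x|}$. Finite automata behave on normal words as they do on random ones \cite{SS}. We need a version of this principle for series of polynomial growth.

\begin{prop}\label{limit}
Let $V$ be given by \eqref{rep}, with $\mu$ block upper triangular with $D+1\ge2$ diagonal blocks. Suppose that the block diagonal part $\varphi$ of $\mu$ has finite image $M$, with least ideal $I$. There is a function $c:I\to\RR$ such that, along every normal sequence, eventually $\varphi(w)\in I$ and
\[
V(w)=\bigl(c(\varphi(w))+o(1)\bigr)|w|^D.
\]
\end{prop}

\begin{proof}
Let $F(w)$ be the part of $\mu(w)$ on the first block superdiagonal. Then
\begin{equation}\label{leibniz}
F(uv)=F(u)\varphi(v)+\varphi(u)F(v),\qquad\|F(w)\|\le K|w|.
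\end{equation}
We first find a matrix function $C$ on $I$ such that, in the notation of (M3),
\begin{equation}\label{lln}
L^{-1}F(\omega_1\cdots\omega_L)-C(p_L)\longrightarrow0\quad\text{almost surely}.
\end{equation}
We have $F(\omega_1\cdots\omega_L)=\sum_ip_{i-1}F(\omega_i)s_i$, where $s_i=\varphi(\omega_{i+1}\cdots\omega_L)$. Fix $h$, and write $a=p_L$. Suppose that $i+h\le L$ and that $b=\varphi(\omega_{i+1}\cdots\omega_{i+h})$ lies in $I$. By (M2), $s_i$ is the only element of $bM$ with $p_is_i=a$. So the $i$th summand is a function $\Psi_{a,h}$ of $(p_{i-1},\omega_i\cdots\omega_{i+h})$. Define $\Psi_{a,h}$ to be zero where $b\notin I$ or no such element exists. These functions are bounded uniformly in $h$.

The pairs $(p_{i-1},\omega_i\cdots\omega_{i+h})$ form a finite Markov chain, for which $aM\times\{0,1\}^{h+1}$ is a closed irreducible class. On the event that it enters this class, the time averages of $\Psi_{a,h}$ converge almost surely to a constant $C_h(a)$. The indices $i$ with $b\notin I$ have a limiting frequency that tends to $0$ as $h\to\infty$. So any limit point $C$ of the $C_h$ satisfies \eqref{lln}.

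Let $a\in I$ and $b=\varphi(v)$. With positive probability, infinitely many prefixes $w$ of $\omega$ have $\varphi(w)=a$ and are followed by $v$. Also \eqref{lln} holds almost surely for $v\omega$. Applying \eqref{leibniz} to $wv$ and $vw$ gives
\begin{equation}\label{bimodule}
C(ab)=C(a)b,\qquad C(ba)=bC(a).
\end{equation}
For each $a\in I$ fix $\iota$ as in (M1). Then $C(g)=C(\iota g)=C(\iota)g$ for $g\in aM$. Suppose $a=b_0a_1b_1\cdots a_Db_D$, with $a_i\in I$ and $b_i\in M$. Each initial product $b_0a_1\cdots a_i$ generates a minimal right ideal containing $a$, and so lies in $aM$. Using \eqref{bimodule} from left to right, we get
\begin{equation}\label{collapse}
b_0C(a_1)b_1\cdots C(a_D)b_D=C(\iota)^Da.
\end{equation}

Given $\eps>0$, call a word $v$ of length $\ell$ \emph{good} if $\varphi(v)\in I$ and $\|F(v)-\ell C(\varphi(v))\|\le\eps\ell$. By \eqref{lln} we can fix $\ell$ so that a proportion at least $1-\eps$ of these words are good. Let $w$ be far out in a normal sequence, with length $L$ and $\varphi(w)=a$. Choosing the best of the $\ell$ offsets, we can cut $w$ into $J=L/\ell+O(1)$ pieces $v_i$ of length at most $\ell$, all but $O(\eps J)$ of which are good. In particular $a\in I$.

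Expand $\mu(v_1)\cdots\mu(v_J)$ by block diagonals. Up to $O_\ell(L^{D-1})$, it is the sum of the $\binom JD$ products with $D$ factors $F(v_i)$ and all other factors $\varphi(v_i)$. The products using $F$ on a piece that is not good contribute $O(\eps L^D)$. By \eqref{collapse}, each remaining product is $\ell^D(C(\iota)^Da+O(\eps))$. These last two implied constants do not depend on $\ell$ or $\eps$. The result follows with $c(a)=\lambda C(\iota)^Da\gamma/D!$.
\end{proof}

\section{Backward Orbits of the $3x+1$ Map}\label{back}

We recall the parity correspondence of Terras \cite{Ter}. The first $J$ parities in the orbit of $n$ correspond bijectively to the class of $n$ modulo $2^J$. If $0\le s<2^J$ and $r$ of these parities are odd for $s$, then $T^J(2^Ju+s)=3^ru+T^J(s)$, where we put $T(0)=0$. Induction on the number of steps gives $0\le T^J(s)<3^r$. Consequently, if $T^J(n)=N$ with $r$ odd steps, then
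\begin{equation}\label{prefix}
\lfloor n/2^J\rfloor=\lfloor N/3^r\rfloor.
\end{equation}

Our ancestors come from the identity $T^r(2^rq-1)=3^rq-1$. If $2^jN\equiv-1\pmod{3^{r+1}}$, then
\begin{equation}\label{ancestor}
n=(2/3)^r(2^jN+1)-1
\end{equation}
lies in $U$, and $T^{r+j}(n)=N$ with $r$ odd steps. If $N$ has length $L$, then $n$ has length at most $L+j+1-r/2$.

\begin{defi}
A function $W:\NN^+\to[0,\infty)$ is \emph{admissible} for a nonempty word $z$ if the following hold.
\begin{enumerate}
\item[(i)] $W$ vanishes outside $U_z$, and $W(T(n))\le W(n)$ for $n\in U_z$.
\item[(ii)] There is a finite set of words $\sP$ such that every word $x$ containing $z$ has a constant $K_x$ with
\[
W(uzv)\le K_x\max_{p,q\in\sP}W(upxqv)\qquad\text{for all words }u,v.
\]
\end{enumerate}
\end{defi}

Call $N$ \emph{$r$-safe} if $\lfloor N/3^i\rfloor$ contains $z$ for $0\le i\le r$. Suppose that $n\in U$ reaches an $r$-safe integer $N$ with $r$ odd steps. By \eqref{prefix}, the whole path lies in $U_z$. So for admissible $W$,
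\begin{equation}\label{compare}
W(N)\le W(n).
\end{equation}
For some $\beta>0$, only $O(X^{1-\beta})$ integers below $X$ fail to contain $z$. Hence
\begin{equation}\label{unsafe}
\#\{N\text{ of length }L: N\text{ is not $r$-safe}\}\le K3^r2^{(1-\beta)L}.
\end{equation}

The next result transfers large values of $W$ from a pumping family to a normal sequence.

\begin{prop}\label{normal}
Let $W$ be admissible for $z$, let $w_t$ be a pumping family, and put $t_h=h!+2|z|+2$. Suppose that $W(w_{t_h})>0$ for all $h$ in an infinite set $H$. Then there are $c>0$ and a normal sequence $v_h$, indexed by an infinite subset of $H$, with
\[
|v_h|\sim|w_{t_h}|,\qquad W(v_h)\ge c\,W(w_{t_h}).
\]
\end{prop}

\begin{proof}
We begin with a remark on long division. Suppose that the binary expansion of $N$ starts with that of an integer $P$, followed by $x^t$. Put
\begin{equation}\label{alpha}
\alpha=P+\frac{(x)_2}{2^{|x|}-1}.
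\end{equation}
If $g$ digits of $N$ follow $P$, then $|N/2^g-\alpha|\le2^{-t|x|}$. Suppose that $\alpha/3^r$ is not an integer. Its denominator is odd and at most $3^r2^{|x|}$, so its multiples by powers of $2$ stay at distance at least $3^{-r}2^{-|x|}$ from $\ZZ$. Therefore, in the places occupied by $x^t$, the digits of $\lfloor N/3^r\rfloor$ are the digits of the fractional part of $\alpha/3^r$, with $O_{r,x}(1)$ exceptions at the ends.

Now move $|z|+1$ copies of each $x_i$ into each of its neighbours $u_{i-1}$ and $u_i$. The exponents become $h!$. Since $W(w_{t_h})>0$, one of the new words $u_i$ contains $z$. Fix such an occurrence. By Lemma \ref{digits}, choose $R\ge1$ such that $z$ occurs in the periodic expansion of every fraction with reduced denominator $3^{R'}$, $R'\ge R$. Choose a word $y$ containing $z$ with $0.yyy\ldots=3^{-R}$. For $p,q\in\sP$ and $s\ge1$, replace the fixed occurrence of $z$ by $py^{s!}q$, and call the resulting integer $N$.

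Let $\alpha_i$ be the number \eqref{alpha} for the segment $x_i^{h!}$ of $N$. It is a polynomial with rational coefficients in $2^{s!}$ and $2^{h!}$. Both of these tend $3$-adically to $1$ as $s,h\to\infty$. So $\alpha_i$ tends $3$-adically to the number obtained by deleting the earlier pumped segments from its prefix $P$. That number is at least $1$, and in particular is nonzero. Thus the $3$-adic valuations of the $\alpha_i$ are bounded, for all $p,q\in\sP$ and all large $s,h$. By Lemma \ref{digits}, each word of length $\ell$ has frequency
\begin{equation}\label{freq}
2^{-\ell}+O(3^{-r})
\end{equation}
in the expansion of $\alpha_i/3^r$, uniformly in these parameters.

Choose $r_0$, independent of $s$ and $h$, so that for $r\ge r_0$ the numbers $\alpha_i/3^r$ are not integers and $z$ has positive frequency in their expansions. Next fix $s$ so large that, for each $r<r_0$, the segment $y^{s!}$ forces $\lfloor N/3^r\rfloor$ to contain $z$. This is possible because $(P+3^{-R})/3^r$ has denominator $3^{R+r}$ for every integer $P$. Finally, use (ii) to fix $p,q$ and $c>0$ such that $N=N_h$ satisfies $W(N_h)\ge cW(w_{t_h})$ for infinitely many $h\in H$. These $N_h$ lie in $U$. For each fixed $r$ they are $r$-safe once $h$ is large.

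Choose $0\le j<3^{r+1}$ with $2^jN_h\equiv-1\pmod{3^{r+1}}$, and let $n$ be the ancestor \eqref{ancestor}. Then $W(n)\ge W(N_h)$ by \eqref{compare}. By \eqref{prefix}, the expansion of $n$ is that of $\lfloor N_h/3^r\rfloor$ followed by $O_r(1)$ digits. So its length is $|w_{t_h}|+O_r(1)$, and its word frequencies are \eqref{freq} up to $o(1)$ as $h\to\infty$. Letting $r$ tend to infinity sufficiently slowly with $h$ gives the sequence $v_h$.
\end{proof}

\section{Rigidity of Functions that Do Not Increase Along Orbits}\label{rigid}

\begin{proof}[Proof of Theorem \ref{main}]
We may lengthen $z$, and we first do so to obtain an admissible function.

Let $V$ be regular. Take a representation $\mu$ of $V1_U$, and a finite set of words $\sP$ whose matrices span the algebra $\mathcal A$ generated by $\mu$ over $\QQ$. Among nonempty words containing $z$, choose one whose matrix generates a two-sided ideal of least dimension, and rename it $z$. For any word $x$,
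\[
\mathcal A\mu(z)\mathcal A=\mathcal A\mu(zx)\mathcal A\subset\mathcal A\mu(x)\mathcal A.
\]
So $\mu(z)$ is a linear combination of the $\mu(pxq)$ with $p,q\in\sP$. Since $V\ge0$, the regular function $W=V1_{U_z}$ is admissible.

Let $V$ be arctic. Take a representation of the function equal to $V$ on $U$ and to $-\infty$ elsewhere. The patterns of finite entries of its matrices form a finite monoid of Boolean matrices. Let $\sP$ contain one word for each pattern. Lengthen $z$ so that its pattern lies in the least ideal. For every $x$, some $pxq$ with $p,q\in\sP$ then has the same pattern as $z$. Replacing $z$ by $pxq$ preserves finiteness of the function and changes its finite values by $O_x(1)$. Let $W$ equal $V$ on $U_z$ and $-\infty$ elsewhere. Then $W$ is arctic and $2^W$ is admissible.

Claims \ref{c1}--\ref{c3} show that $W$ is automatic. In the regular case we may assume $W\ne0$, and we now let $\mu$ denote a minimal representation of $W$.

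\begin{claim}\label{c1}
In the regular case, the joint spectral radius $\rho$ of $\mu$ is at most $1$.
\end{claim}

\begin{proof}
Suppose $\rho>1$. We first show that the mean $a_\ell$ of $\|\mu(w)\|$ over words of length $\ell$ is at least $\rho^\ell$.

Let $\mu(x)$ have spectral radius $\sigma^{|x|}>0$, with $x$ nonempty. By \eqref{minimal}, there are $p,q$ with $W(px^{t_h}q)\ge\sigma^{t_h|x|}/K$ for infinitely many $h$. Proposition \ref{normal} gives a normal sequence of words $v$ with $\log\|\mu(v)\|\ge(\log\sigma-o(1))|v|$. Cut $v$ into pieces of length $\ell$ in each of the $\ell$ possible ways, and average. For each $\eps>0$, normality and the concavity of the logarithm give
\[
\limsup\frac{\log\|\mu(v)\|}{|v|}\le\frac1{\ell\,2^\ell}\sum_{|w|=\ell}\log(\|\mu(w)\|+\eps)\le\frac{\log(a_\ell+\eps)}\ell.
\]
Thus $a_\ell\ge\sigma^\ell$, and Theorem \ref{bw} gives $a_\ell\ge\rho^\ell$.

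By \eqref{minimal} and $W\ge0$, there is $c>0$ such that the mean of $W$ over integers of length $L$ is at least $c\rho^L$ for infinitely many $L$. Apply Lemma \ref{modulus} to $\nu(w)=\rho^{-|w|}\mu(w)$. For some $y_0$ and infinitely many $L$ we have $\lambda A_L(y_0,m_0)\gamma\ge c$. Necessarily $3\nmid y_0$. Fix $j$ with $2^jy_0\equiv-1\pmod{3^{m_0}}$.

Let $m=\lceil B\log L\rceil$, with $B$ a large constant, and let $2^jy\equiv-1\pmod{3^{m+1}}$. The lemma gives $\lambda A_L(y,m+1)\gamma\ge c-o(1)$. By \eqref{upper} and \eqref{unsafe}, the integers that are not $m$-safe contribute $o(1)$ to this quantity. So for large $L$ the class of $y$ has an $m$-safe member $N$ of length $L$ with $W(N)\ge c\rho^L/2$. Its ancestor \eqref{ancestor}, with $r=m$, satisfies
\[
c\rho^L/2\le W(N)\le W(n)\le KL^d\rho^{L-m/2}.
\]
This fails for large $L$ if $B\log\rho>2d$.
\end{proof}

\begin{claim}\label{c2}
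In the regular case, $W$ is automatic.
\end{claim}

\begin{proof}
Apply Theorem \ref{sch}. If $D=0$ then $\mu$ has finite image and we are done. Suppose $D\ge1$, and take $\varphi$ and $c$ from Proposition \ref{limit}. Let $c$ attain its maximum $c^*$ at $a\in I$. Applying Proposition \ref{normal} to the pumping family of Theorem \ref{sch} shows that $c^*>0$.

Since $a\in M\varphi(w)M$ for all $w$, adding bounded prefixes and suffixes turns any normal sequence into one in $\varphi^{-1}(a)$. Its members eventually have $W>0$, and so lie in $U$. Hence $A=U\cap\varphi^{-1}(a)$ is thick. Take $m_0,j,\eta,\delta_0,\sL$ from Proposition \ref{thick}. Fix $0<\delta<\min(\delta_0,\beta/4,1/10)$.

Fix $r\ge1$, let $L\to\infty$ in $\sL$, and put $m=\lfloor\delta L\rfloor$. Consider the integers $N$ of length $L$ for which there is an integer $u$ with
\begin{equation}\label{class}
2^jN+1=3^mu,\qquad 2^{m+1}u\equiv1\pmod{3^{r+1}}.
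\end{equation}
They form one class modulo $3^{m+r+1}$, and a proportion at least $\eta-o(1)$ of them lie in $A$. Put $q=(2^{m+1}u-1)/3^r$ and $n=2^rq-1$. Then $q$ is an odd multiple of $3$, so $n\in U$. The orbit of $n$ runs
\[
n\ \xrightarrow{\,T^r\,}\ 2^{m+1}u-2\ \xrightarrow{\,T\,}\ 2^mu-1\ \xrightarrow{\,T^m\,}\ 2^jN\ \xrightarrow{\,T^j\,}\ N,
\]
with $m+r$ odd steps. We have $n=2^r(q-1)+(2^r-1)$ and $q=\lfloor2^{m+1}u/3^r\rfloor$. Together with \eqref{prefix}, this shows that the expansion of $n$ consists, in order, of
\begin{itemize}
\item the expansion of $\lfloor N/3^{m+r}\rfloor$, followed by $j$ digits;
\item the first $m$ digits of the fractional part of $u/3^r$, followed by $r+1$ digits.
\end{itemize}
As $3\nmid u$, Lemma \ref{digits} applies to $u/3^r$ with $R=r$.

Choose $N$ at random subject to \eqref{class}. It is $(m+r)$-safe with probability $1-o(1)$, by \eqref{unsafe} and $\delta<\beta/4$. The modulus is odd and is $o(2^{L/2})$, so each half of the word of $N$ is asymptotically uniformly distributed. Also $\lfloor N/3^{m+r}\rfloor$ runs through a progression of difference $3$ between $Y+O(1)$ and $2Y+O(1)$, where $Y\to\infty$. By the law of large numbers, the frequency of each fixed word $x$, both in $N$ and in $\lfloor N/3^{m+r}\rfloor$, tends to $2^{-|x|}$ in probability.

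So for each $r$ we can choose a large $L_r$ and a safe $N_r\in A$ in such a way that both $(N_r)$ and the corresponding $(n_r)$ are normal sequences, with lengths $L_r$ and $(1-\delta\log_2\frac32+o(1))L_r$. Now \eqref{compare} and Proposition \ref{limit} give
\[
c^*\le c^*\bigl(1-\delta\log_2\tfrac32\bigr)^D,
\]
which contradicts $c^*>0$.
\end{proof}

\begin{claim}\label{c3}
In the arctic case, $W$ is automatic.
\end{claim}

\begin{proof}
Regard $W(w)$ as the greatest weight of an accepting path labelled $w$ in a finite automaton, including initial and final weights. Delete the states that lie on no accepting path. Let $\sigma$ be the maximum of $0$ and the greatest mean weight of a cycle.

Subtract $\sigma$ from each edge weight. No cycle now has positive weight, so the greatest weight $\pi(s)$ of a path ending at a state $s$ is finite. Add $\pi(s)-\pi(s')$ to each edge $s\to s'$. The resulting \emph{reduced} weights are at most $0$. Call an edge \emph{tight} if its reduced weight is $0$. The original weight of an accepting path of length $L$ is $\sigma L$, plus its reduced weight, plus a term depending only on its endpoints. In particular $W(w)\le\sigma|w|+K$.

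Suppose $\sigma>0$. A cycle of mean $\sigma$ gives a pumping family with $W(w_t)\ge\sigma|w_t|-K$. Proposition \ref{normal}, applied to $2^W$, gives a normal sequence with $W(v)\ge(\sigma-o(1))|v|$. An optimal path for $v$ has only $o(|v|)$ edges that are not tight. Every word has positive limiting frequency in $v$. Hence every word labels a path of tight edges.

For each state $s$, fix words $p_s$ and $q_s$ leading from an initial state to $s$ and from $s$ to a final state. Let $A$ consist of the words $p_sxq_{s'}$ in which $x$ labels a tight path from $s$ to $s'$. This set is automatic and thick, and $W(w)\ge\sigma|w|-K$ on it. In particular $A\subset U$. Take $j$ from Proposition \ref{thick}. For each fixed $m\ge m_0$, that proposition and \eqref{unsafe} give an $m$-safe $N\in A$, of some length $L$, with $2^jN\equiv-1\pmod{3^{m+1}}$. Its ancestor \eqref{ancestor}, with $r=m$, satisfies
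\[
\sigma L-K\le W(N)\le W(n)\le\sigma(L+j+1-m/2)+K.
\]
This fails for large $m$.

So $\sigma=0$, and $W$ is bounded above. Its finite values lie in $\NN$, so it has finitely many values. The reduced weights are now nonpositive integers. A nondeterministic finite automaton can therefore test $W(w)\ge c$ by recording the reduced weight of a path until it falls below a fixed bound. Thus the level sets of $W$ are automatic.
\end{proof}

We now treat both cases together. The set $B=\{n\in U_z:W(T(n))<W(n)\}$ is automatic.

\begin{claim}\label{c4}
The set $B$ is not thick.
\end{claim}

\begin{proof}
Suppose that it is, and apply Proposition \ref{thick}. Let $P_0$ be the class of $-2^{-j}$ modulo $3^{m_0}$. Choose $L_k\to\infty$ along which $\sL$ attains its upper density, and put $X_k=2^{L_k+1}$. For a progression $P$ with difference $q$, define
\[
\mathbf d(S\mid P)=\liminf_{k\to\infty}\frac q{\log X_k}\sum_{n\in S\cap P,\ 1\le n<X_k}\frac1n.
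\]
There is $\eta'>0$ with $\mathbf d(B\mid P)\ge\eta'$ for every class $P\subset P_0$ modulo a power of $3$. Moreover, $\mathbf d$ is preserved by increasing affine bijections between progressions, and is unaffected by finitely many terms.

Split $P_0$ into $2^i$ classes according to the first $i$ parities. The map $T^i$ sends each of them affinely onto a unit class modulo $3^{m_0+r}$, for some $r\ge0$, up to finitely many terms. Let $\pi_i$ be the proportion whose image lies in $P_0$. Then $\mathbf d(T^{-i}B\mid P_0)\ge\eta'\pi_i$. With $g=2\cdot3^{m_0-1}$, a run of $g$ even steps visits every unit class modulo $3^{m_0}$. Hence $\pi_i+\dots+\pi_{i+g-1}\ge2^{-g}$ for all $i$, and
\[
\sum_{i<J}\mathbf d(T^{-i}B\mid P_0)\longrightarrow\infty\qquad(J\to\infty).
\]
On the other hand, for fixed $J$ and all $n\in P_0$ outside a set of density zero, the integers $n,\dots,T^{J-1}(n)$ lie in $U_z$. The number of them in $B$ is then at most the number of values of $W$. This bounds the sum independently of $J$, a contradiction.
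\end{proof}

By Claim \ref{c4}, some word $x$ is contained in no member of $B$. Put $z'=zx$. For $n\in U_{z'}$,
\[
W(n)=W(T(n))\le V(T(n))\le V(n)=W(n).
\]
So $V(T(n))=V(n)$. Also $V=W$ is bounded on $U_{z'}$.
\end{proof}

\section{Nonexistence of Matrix Proofs}\label{interp}

\begin{proof}[Proof of Theorem \ref{lex}]
Choose $z_0$ so long that the hypothesis holds on $U_{z_0}$. Suppose that $z_{i-1}$ contains $z_0$, and that $T$ leaves $V_1,\dots,V_{i-1}$ unchanged on $U_{z_{i-1}}$. Then $V_i(T(n))\le V_i(n)$ there. Take $z'$ from Theorem \ref{main}, and put $z_i=z_{i-1}z'$. The word $z_k$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{any}]
Suppose that there is a matrix proof. Let $V_i(n)\in\NN$ be the value of $\operatorname{enc}(n)$ under the $i$th interpretation. Affine maps become linear after adding a coordinate, and reversing strings amounts to transposing matrices. So each $V_i$ is regular or arctic.

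For large $n$, take a nonempty derivation from $\operatorname{enc}(n)$ to $\operatorname{enc}(T(n))$. Let $i$ be greatest such that it uses only rules of $\sR_i$. Then $V_1,\dots,V_{i-1}$ do not increase from $n$ to $T(n)$, and $V_i$ strictly decreases. Thus $\mathbf V(T(n))<\mathbf V(n)$ lexicographically for all large $n$. This contradicts Theorem \ref{lex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{yah}]
Let $\operatorname{enc}(n)$ be the word of $n$, written with $\mathsf f,\mathsf t$ and placed between $\lt$ and $\rt$. Let $V(n)$ be its value. As above, $V$ is regular or arctic, also in the reversed case.

Let $n\ge2$. If $n$ is even, the rule $\mathsf f\rt\to\rt$ produces $\operatorname{enc}(T(n))$. If $n$ is odd, apply $\mathsf t\rt\to\mathsf2\rt$, move the ternary digit to the left end with the six middle rules, and remove it with a rule for $\lt$. This again produces $\operatorname{enc}(T(n))$. So $V(T(n))\le V(n)$ for $n\ge2$. By Theorem \ref{main} there is $z'$ such that, for $n\in U_{z'}$, the value is constant throughout this derivation.

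It remains to see that these derivations use every rule. The set $U_{z'}$ has both even and odd members, which accounts for the two rules for $\rt$. After the ternary digit has crossed a factor $\mathsf{ff}$, $\mathsf{tff}$ or $\mathsf{tt}$ from right to left, it equals $\mathsf0$, $\mathsf1$ or $\mathsf2$ respectively, whatever it was before. Placing $\mathsf f$, $\mathsf t$ or $\lt$ immediately before such a factor forces any chosen one of the other nine rules. Begin a word in this way and append $z'$. Then append $\mathsf{ft}$ or $\mathsf{tt}$. Both resulting integers are odd, and they differ by $2$, so one of them lies in $U_{z'}$.
\end{proof}

\section{Concluding Remarks}

Our results are unconditional, and they give no evidence for or against the $3x+1$ Conjecture. The ancestors \eqref{ancestor} rely on arbitrarily long runs of odd steps. This is consistent with the arctic proof in \cite{YAH} for Farkas's variant of the map, to which our theorems do not apply.

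We have treated the two kinds of interpretation used in \cite{YAH}. We have not excluded matrices with nonintegral entries, the $(\min,+)$ semiring, or encodings that never pass through the binary expansion. Claim \ref{c1} makes no use of integrality, so a nonnegative function \eqref{rep} with real entries that does not increase under $T$ is $O((\log n)^K)$ on some $U_z$. Integrality enters through the finite monoid of Theorem \ref{sch}. Extending Theorem \ref{main} to real entries by this method would need a substitute for that step.

\end{document}
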